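\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\GLB}{\mathbb{GLB}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\CY}{\mathcal C\mathbb Y}
\newcommand{\M}{\mathrm M}
\newcommand{\E}{\mathbb E}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Admissible representations of the group of infinite matrices over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the irreducible admissible unitary representations of the pair $(\GLB\times\GLB,\GLB)$, where $\GLB$ is the group of almost upper-triangular infinite matrices over a finite field. We construct all of them and prove that every admissible representation is of type I. The same is done for bimodules over the infinite Iwahori--Hecke algebra with any real parameter $q>1$.

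This is the finite-field counterpart of the Olshanski--Okounkov theory for the infinite symmetric group, but the answer has a different form. Equal Thoma parameters split into distinct points, and the point $0$ of the Thoma spectrum opens up into an interval. Points of this interval are new continuous parameters of the representations.

Our main tool is a family of commuting operators which satisfy a piecewise linear version of the relations of the degenerate affine Hecke algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\GLB$ be the group of invertible infinite matrices over $\mathbb F_q$ with finitely many nonzero entries below the diagonal. Kerov, Vershik and Zelevinsky proposed it as the version of $GL(n,q)$ with $n=\infty$ whose representation theory should parallel that of the infinite symmetric group $S(\infty)$; see \cite{VK98,GKV}. Neither group is of type I, so one has to single out a class of representations.

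For $S(\infty)$ this is done in two stages. The first concerns characters, or equivalently the representations of $S(\infty)\times S(\infty)$ generated by a vector fixed by the diagonal subgroup. The second concerns Olshanski's \emph{admissible} representations. These are generated by vectors fixed by the diagonal copies of pointwise stabilizers of finite sets. Olshanski \cite{Ol} proved that they are of type I, and Okounkov \cite{Ok} completed their classification.

For $\GLB$ the first stage was carried out by Gorin, Kerov and Vershik \cite{GKV}. Here we carry out the second.
\begin{itemize}
\item We reduce admissible representations of $(\GLB\times\GLB,\GLB)$ to bimodules over the infinite Iwahori--Hecke algebra.
\item We find canonical commuting operators in every admissible factor bimodule and determine their relations and spectrum.
\item We classify the irreducible admissible representations and prove the type I property.
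\item We realize all irreducible admissible bimodules in $L^2$ spaces on pairs of words.
\end{itemize}

\subsection{The classification}

Let $\omega=(\alpha,\beta)$ be Thoma parameters and $\gamma=1-\sum\alpha_i-\sum\beta_j$. We attach to $\omega$ a compact set $\Omega\subset[-1,1]$. It consists of an interval $I$ of length $2\gamma\frac{q-1}{q+1}$, one isolated point for each nonzero $\alpha_i$, and one for each nonzero $\beta_j$.

Theorem \ref{thm:group} says that an irreducible admissible representation is given by $\omega$, two finitely supported functions $\Lambda,\M$ from $\Omega$ to Young diagrams, and two labels $f,f'$ of irreducible representations of finite general linear groups. The labels are of the kind that already occurs for traces in \cite{GKV}. At an $\alpha$-point the two diagrams have at most one row in total, and at a $\beta$-point at most one column. On $I$ they are arbitrary. The only other condition is $|f|+|\Lambda|=|f'|+|\M|$.

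\subsection{Label operators}

For $S(\infty)$ the basic operators are the weak limits of the transpositions $(i,N)$ as $N\to\infty$. Their relations follow from the fact that the group permutes them. The generators of the Hecke algebra are not unitary, and this argument is not available.

Instead we average the $i$th generator over the unitary group of the algebra spanned by the later ones. The limits $X_i$ of these averages satisfy
\[
S_iX_i-X_{i+1}S_i=\tfrac{q-1}{q+1}\,|X_i-X_{i+1}|,
\]
where $S_i$ is the generator rescaled to an involution (Theorem \ref{thm:labels}). The relation is not polynomial, and it comes from the asymptotic geometry of random Young diagrams. Once it is known, the $X_i$ yield an action of $S(\infty)$ on a suitable subspace, and this action reduces the classification to a finite-dimensional problem.

\subsection{Construction of representations}

We regard $\Omega$ as an alphabet. The space of a bimodule consists of functions on pairs of infinite words, each a finite rearrangement of one random word with finitely many extra letters inserted. The two copies of the Hecke algebra act by the standard $R$-matrix. The main point of Theorem \ref{thm:model} is that the operators $X_i$ read off the letters of the first word.

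With no extra letters we get an irreducible model for every extreme trace. The earlier models cover $\beta=\gamma=0$ \cite{GKV} and $\gamma=0$ \cite{Ner}, in both cases inside the cyclic span of a distinguished vector.

\subsection{Motivations and comments}

In Okounkov's theorem the functions $\Lambda,\M$ live on the set $\{\alpha_i\}\cup\{-\beta_j\}\cup\{0\}$. At a point $\alpha_i$ of multiplicity $k$ the two diagrams have at most $k$ rows in total, so they encode a representation of $U(k)$. Over each character there are countably many irreducible admissible representations. For $q>1$ the group $U(k)$ is replaced by its maximal torus, and over each character with $\gamma>0$ there is a continuum of representations. A similar reduction to the torus is known for product type actions of quantum groups \cite{PP,Sa,Iz,To}.

Several ideas below have classical models. The passage to the lowest nonzero subspace of invariants is the scheme of Olshanski's semigroup method \cite{Ol,Ok}. Spaces of pairs of words go back to Vershik and Kerov \cite{VKfac}. Their $R$-matrix form for $\gamma=0$ is in Neretin's paper \cite{Ner}, which credits the matrix to Kerov. The $X_i$ can be viewed as operator analogues of the letters that Romik and \'Sniady \cite{RS,Sn} recover from an infinite tableau by jeu de taquin; we do not use their results.

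The conjecture of \cite{GKV} on central measures has been settled in \cite{BP,Mat,Gor}, and its analogue for unitary groups is studied in \cite{CO}. We know of no earlier classification for $\GLB$ or the Hecke algebra that goes beyond the spherical case. Okounkov also treats two pairs related to the hyperoctahedral group, whose analogues we do not consider.

\subsection{List of main notations and theorems}

\begin{flushleft}
$H$, $T_i$, $S_i$ --- the Hecke algebra, its generators, and the rescaled generators

$\kappa=\frac{q-1}{q+1}$, \ $\rho=\sqrt{1-\kappa^2}$

$E_{m,n}$, $P_{m,n}$ --- subspaces of invariants in a bimodule, and their projections

$\Omega$, $\nu$, $I$ --- the set of labels, its measure, and its continuous part

$X_i$, $Y_j$ --- left and right label operators
\end{flushleft}

\noindent
\emph{Theorems \ref{thm:hecke} and \ref{thm:group}} give the classification.\\
\emph{Theorem \ref{thm:labels}} produces the label operators.\\
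\emph{Theorem \ref{thm:corner}} describes the algebra acting on $E_{m,n}$.\\
\emph{Theorem \ref{thm:model}} constructs the bimodules.

\section{Admissible representations and bimodules}

\subsection{Basic definitions}

All Hilbert spaces are separable. Put $G=\GLB$ and let $B$ be the subgroup of upper-triangular matrices. Let $G[m]$ be the subgroup fixing the first $m$ basis vectors, and $B[m]=B\cap G[m]$. The groups $B[m]$ are compact and open, and they form a base of neighbourhoods of the identity. Each $g\in G$ normalizes $B[m]$ for large $m$.

Let $\HH$ carry a unitary representation of $G\times G$, and let $\HH_k$ be the subspace fixed by $B[k]\times B[k]$. A \emph{generalized vector} is a sequence $v=(v_k)$ in which $v_k$ is the projection of $v_{k+1}\in\HH_{k+1}$ to $\HH_k$. The group $G\times G$ acts on generalized vectors.

\begin{definition}
The representation is \emph{admissible} if it is generated by the components of those generalized vectors that are fixed by the diagonal copy of $G[m]$ for some $m$.
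\end{definition}

The generalized spherical representations of \cite{GKV} are admissible, with $m=0$.

Now let $q>1$ be real. The Hecke algebra $H$ has self-adjoint generators $T_1,T_2,\dots$ subject to the braid relations and $(T_i-q)(T_i+1)=0$. The elements $S_i=(2T_i-q+1)/(q+1)$ are self-adjoint involutions, and
\begin{equation}\label{eq:braid}
S_iS_{i+1}S_i-S_{i+1}S_iS_{i+1}=\kappa^2(S_{i+1}-S_i).
\end{equation}
A \emph{bimodule} is a Hilbert space $\K$ with two commuting unital $*$-representations of $H$, called left and right. We mark the right one by primes and write $\B$ for the von Neumann algebra generated by both. For $m,n\ge0$ put
\[
E_{m,n}=\{\xi\in\K:\ T_{m+i}\,\xi=T'_{n+i}\,\xi\ \text{ for all } i\ge1\}.
\]
The projection $P_{m,n}$ onto $E_{m,n}$ belongs to $\B$, and $E_{m,n}\subset E_{m+1,n+1}$. If $m<0$ or $n<0$, we put $P_{m,n}=0$.

\begin{definition}
A bimodule is \emph{admissible of index} $c\in\mathbb Z$ if the union of the spaces $E_{m,n}$ with $m-n=c$ is dense.
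\end{definition}

When an admissible bimodule is given, $(m,n)$ always denotes a pair with $m-n=c$.

\subsection{Facts from representation theory}

Let $H[i,j]$ be the unital subalgebra generated by $T_i,\dots,T_{j-1}$, and $H(N)=H[1,N]$. This is a finite-dimensional $C^*$-algebra. Its irreducible modules $V_\lambda$ are indexed by Young diagrams with $N$ boxes, and the one-row diagram corresponds to $T_i=q$. Restriction and induction obey the same rules as for symmetric groups.

We use Young's orthogonal form \cite{We} for the chain $H[N,N]\subset H[N-1,N]\subset\dots\subset H[1,N]$. The module $V_\lambda$ has an orthonormal basis indexed by chains $\lambda=\lambda^1\supset\lambda^2\supset\dots\supset\lambda^{N+1}=\emptyset$, where $\lambda^i$ is the diagram for $H[i,N]$. Let $b_i=\lambda^i/\lambda^{i+1}$, and let $\ct(b)$ be the column of a box minus its row. With $d=\ct(b_i)-\ct(b_{i+1})$ we have
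\begin{equation}\label{eq:young}
S_i\,e=g(d)\,e+\sqrt{1-g(d)^2}\;e',\qquad g(d)=\kappa\,\frac{q^d+1}{q^d-1}.
\end{equation}
Here $e$ is a basis vector, and $e'$ is obtained from it by exchanging $b_i$ and $b_{i+1}$. Note that $g(\pm1)=\pm1$ and $g(\pm\infty)=\pm\kappa$.

Thoma parameters $\omega=(\alpha,\beta)$ are two nonincreasing nonnegative sequences whose sums $|\alpha|,|\beta|$ satisfy $\gamma=1-|\alpha|-|\beta|\ge0$. Let $s_\lambda(\omega)$ be the value of the Schur function under $p_1\mapsto1$, $p_k\mapsto\sum\alpha_i^k-\sum(-\beta_j)^k$ for $k\ge2$. We need the following results of Vershik and Kerov \cite{VK81,VKHecke}.

The extreme normalized traces of $H$ are the $\tau_\omega$ with $\tau_\omega|_{H(N)}=\sum_\lambda s_\lambda(\omega)\operatorname{Tr}_{V_\lambda}$. Every normalized trace is a mixture of them. A normalized trace defines a random growing sequence of diagrams $\lambda(N)$, in which all paths to a given diagram are equally likely. For $\tau_\omega$ the law of $\lambda(N)$ is $\dim\lambda\cdot s_\lambda(\omega)$, and almost surely
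\begin{equation}\label{eq:lln}
\lambda_i(N)/N\to\alpha_i,\qquad \lambda'_j(N)/N\to\beta_j .
\end{equation}

Finally let $q$ be a prime power. Let $\A$ be the convolution algebra of locally constant compactly supported functions on $G$, and let $e_m$ be the normalized indicator of $B[m]$. Then $\A$ is the union of subalgebras $\A_m\simeq\mathbb C[GL(m,q)]$ with units $e_m$. For $i>m$ put $T_i^{(m)}=q\,e_m\,(i,i+1)\,e_m$, where $(i,i+1)$ is a permutation matrix. These elements satisfy the Hecke relations and commute with $\A_m$. For $d\le m$ we have $e_dT_i^{(m)}=T_i^{(d)}$.

The irreducible representations $\pi^h$ of the groups $GL(m,q)$ are indexed by families $h$ of Young diagrams attached to irreducible polynomials. As in \cite{GKV}, let $\CY'$ be the set of families whose diagram at $x-1$ is empty, and let $|f|$ be the degree of a family. Each $h$ is uniquely of the form $f+\lambda$, with $f\in\CY'$ and $\lambda$ placed at $x-1$. We use two facts from \cite[Chapter III]{Ze} and \cite[Sections 2, 3]{GKV}.
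\begin{enumerate}
\item $\A$ is the direct sum of the ideals $\A^f$, $f\in\CY'$, spanned by the matrix blocks of the representations $\pi^{f+\lambda}$.
\item Let $d=|f|$ and $|h|=d+k$. The multiplicity space of $\pi^f$ in the range of $\pi^h(e_d)$ is a module over the algebra generated by $T^{(d)}_{d+1},\dots,T^{(d)}_{d+k-1}$. It is $V_\lambda$ if $h=f+\lambda$, and zero otherwise.
\end{enumerate}

\subsection{Reduction to the Hecke algebra}

A unitary representation of $G\times G$ is the same as a nondegenerate Hilbert $\A$-bimodule, and we write $a\xi b$ for the two actions. It is a direct sum of \emph{blocks} $(f,f')$, in which only $\A^f$ acts on the left and only $\A^{f'}$ on the right. Put
\[
\mathcal E_m=\{\xi\in\HH_m:\ T_i^{(m)}\xi=\xi\,T_i^{(m)}\ \text{ for all } i>m\}.
\]
These spaces increase, and $\mathcal E_m$ is an $\A_m$-bimodule. So the closure of their union is a subrepresentation.

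\begin{lemma}\label{lem:tame}
$\HH$ is admissible if and only if $\bigcup\mathcal E_m$ is dense.
\end{lemma}

\begin{proof}
Let $v$ be fixed by the diagonal copy of $G[m]$. Then $av=va$ for all $a\in\A$ supported in $G[m]$. For $k\ge m$, taking $a=e_k$ and $a=T_i^{(k)}$ gives $v_k\in\mathcal E_k$.

Conversely, let $\xi\in\mathcal E_m$. Let $U\subset G[m]$ be the compact subgroup acting trivially modulo the first $m$ basis vectors, so that $G[m]/U\simeq G$. The $U$-invariant functions supported in $G[m]$ form a subalgebra $C\simeq\A$. For $e=e_m$, the corner $eCe$ is generated by the $T_i^{(m)}$, so it commutes with $\xi$.

The ideal $CeC$ is a direct summand of $C$. It is isomorphic to $Ce\otimes_{eCe}eC$, because $C$ is a union of semisimple algebras. Hence there is a map of $C$-bimodules $\theta:C\to\HH$ with $\theta(e)=\xi$.

For $k\ge m$ let $\varepsilon_k\in C$ be the normalized indicator of $UB[k]$. Since $e_k\varepsilon_{k+1}=\varepsilon_k$, the vectors $v_k=\theta(\varepsilon_k)$ form a generalized vector with $v_m=\xi$. Each $g\in G[m]$ commutes with $\varepsilon_k$ for large $k$, so $(g,g)$ fixes $v$.
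\end{proof}

\begin{proposition}\label{prop:morita}
The admissible representations of $G\times G$ in the block $(f,f')$ form a category equivalent to that of admissible bimodules of index $|f'|-|f|$. The equivalence preserves commutants.
\end{proposition}

\begin{proof}
Let $d=|f|$, and let $p\in\A_d$ be a minimal projection in the matrix block of $\pi^f$. By the two facts above, $\A p\A=\A^f$, and $T_i\mapsto pT^{(d)}_{d+i}$ is an isomorphism $H\to p\A p$. Define $d'$ and $p'$ in the same way from $f'$.

Thus $p\otimes p'$ is a full projection in a union of finite-dimensional $C^*$-algebras. It follows that $\HH\mapsto\K=p\HH p'$ is an equivalence between the block and the category of all bimodules; its inverse is induction.

For $m\ge d,d'$ we have $p\,\mathcal E_m\,p'=E_{m-d,m-d'}$. So if $\bigcup\mathcal E_m$ is dense, then $\K$ is admissible. Conversely, if $\K$ is admissible, then the closure of $\bigcup\mathcal E_m$ is a subrepresentation containing $\K$, and hence equals $\HH$. Now apply Lemma \ref{lem:tame}.
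\end{proof}

\subsection{Classification: formulations}

Fix $\omega$. For $\alpha_i>0$ and $\beta_j>0$ put
\[
\hat\alpha_i=(1-\kappa)\alpha_i+\kappa\Bigl(1-2\sum_{k<i}\alpha_k\Bigr),\qquad
\hat\beta_j=(1-\kappa)\beta_j+\kappa\Bigl(1-2\sum_{k<j}\beta_k\Bigr),
\]
and let
\[
I=\bigl[-\kappa(1-2|\beta|),\ \kappa(1-2|\alpha|)\bigr],\qquad
\Omega=\{-\hat\beta_j\}\cup I\cup\{\hat\alpha_i\}.
\]
The points $\hat\alpha_i$ strictly decrease and lie to the right of $I$. The points $-\hat\beta_j$ strictly increase and lie to its left. We call them \emph{row atoms} and \emph{column atoms}. They are isolated points of the compact set $\Omega$. If $\gamma=0$, then $I$ is a single point.

Let $\nu$ be the probability measure on $\Omega$ with masses $\alpha_i,\beta_j$ at the atoms and Lebesgue density $1/(2\kappa)$ on $I$. Define
\[
r(x,t)=\begin{cases}
1,& x=t\text{ is a row atom},\\
-1,& x=t\text{ is a column atom},\\
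\kappa\sgn(x-t),&\text{otherwise}.
\end{cases}
\]
Direct substitution shows that
\begin{equation}\label{eq:self}
\int r(x,t)\,\nu(dt)=x\qquad\text{for all }x\in\Omega .
\end{equation}

\begin{definition}
A \emph{Young distribution} is a map $\Lambda$ from $\Omega$ to Young diagrams such that $|\Lambda|=\sum_x|\Lambda(x)|<\infty$, the value at each row atom has at most one row, and the value at each column atom has at most one column. A pair $(\Lambda,\M)$ of Young distributions is \emph{reduced} if at each atom at least one of $\Lambda(x),\M(x)$ is empty.
\end{definition}

\begin{theorem}[Classification theorem for the Hecke algebra]\label{thm:hecke}
Let $q>1$ and $c\in\mathbb Z$. The equivalence classes of irreducible admissible bimodules of index $c$ are in bijection with the triples $(\omega,\Lambda,\M)$, where $(\Lambda,\M)$ is a reduced pair with $|\Lambda|-|\M|=c$. Every admissible bimodule generates a von Neumann algebra of type I.
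\end{theorem}

By Proposition \ref{prop:morita}, this implies our main result.

\begin{theorem}[Classification theorem for $\GLB$]\label{thm:group}
The equivalence classes of irreducible admissible representations of $(\GLB\times\GLB,\GLB)$ are in bijection with the tuples $(\omega,f,f',\Lambda,\M)$, where $f,f'\in\CY'$, the pair $(\Lambda,\M)$ is reduced, and
\[
|f|+|\Lambda|=|f'|+|\M| .
\]
Every admissible representation is of type I.
\end{theorem}

\noindent{\bf Remark.} The substitution $T_i\mapsto-T_i/q$ exchanges the parameters $q$ and $1/q$. So Theorem \ref{thm:hecke} covers all positive $q\ne1$.

\section{Label operators}

\subsection{Label operators: formulations}

Let $\K$ be admissible and let $\xi\in E_{m,n}$ be a unit vector. The shift $T_i\mapsto T_{m+i}$ and the state $\langle\,\cdot\,\xi,\xi\rangle$ define a state $\tau_\xi$ on $H$. It is a trace, because a left generator can be traded for a right one, which commutes with the left action. We say that $\K$ has \emph{type} $\omega$ if $\tau_\xi=\tau_\omega$ for all such $\xi$.

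\begin{lemma}\label{lem:type}
If $\B$ is a factor, then $\K$ has type $\omega$ for a unique $\omega$. For any admissible $\K$, it is enough to check $\tau_\xi=\tau_\omega$ for a set of $\xi$ with dense span.
\end{lemma}

\begin{proof}
Let $z_N$ be the central element of $H(N)$ acting on $V_\lambda$ by $\lambda_i/N$. It differs by $O(m/N)$ in norm from the analogous element of $H[m+1,N]$. Therefore \eqref{eq:lln} shows that $z_N\xi$ converges for every $\xi\in E_{m,n}$. The strong limit of $z_N$ lies in the centre of $\B$, and the same holds for columns. The joint spectral measure of these limits in the state $\xi$ is the measure decomposing $\tau_\xi$ into extreme traces. So $\K$ has type $\omega$ exactly when the limits are the scalars $\alpha_i,\beta_j$. Both claims follow.
\end{proof}

\begin{definition}
A \emph{labelled module} of rank $m\le\infty$ is a $*$-representation of $H(m)$, with $H(\infty)=H$, together with commuting self-adjoint operators $X_1,\dots,X_m$ with spectrum in $\Omega$ such that:
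\begin{enumerate}
\item[(X1)] $S_iX_j=X_jS_i$ for $j\ne i,i+1$;
\item[(X2)] $S_iX_i-X_{i+1}S_i=\kappa\,|X_i-X_{i+1}|$;
\item[(X3)] $S_i=r(x,x)$ on the subspace where $X_i=X_{i+1}=x$, for every atom $x$.
\end{enumerate}
\end{definition}

\begin{theorem}[Existence of labels]\label{thm:labels}
Let $\K$ be admissible of type $\omega$. There are unique operators $X_1,X_2,\dots$ that make the left action a labelled module and satisfy
\begin{equation}\label{eq:X}
X_mP_{m,n}=P_{m,n}S_mP_{m,n}\qquad(m\ge1).
\end{equation}
They belong to the von Neumann algebra of the left action. For every bounded Borel function $\varphi$,
\begin{equation}\label{eq:law}
P_{m,n}\,\varphi(X_{m+1})\,P_{m,n}=\Bigl(\int\varphi\,d\nu\Bigr)P_{m,n}.
\end{equation}
\end{theorem}

The right action has labels $Y_1,Y_2,\dots$ in the same way. By uniqueness, the labels are compatible with direct sums and intertwiners. By (X1), $X_i$ commutes with $P_{m,n}$ for $i\le m$. By \eqref{eq:X},
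\begin{equation}\label{eq:XY}
X_{m+i}\,\xi=Y_{n+i}\,\xi\qquad(\xi\in E_{m,n},\ i\ge1).
\end{equation}

Before proving the theorem we record the algebra of labelled modules.

\begin{lemma}\label{lem:W}
In a labelled module the following hold.
\begin{enumerate}
\item[(a)] $X_i=S_iX_{i+1}S_i+\frac{\kappa}{\rho}\,S_i\,\bigl|S_iX_{i+1}-X_{i+1}S_i\bigr|$.
\item[(b)] There is a self-adjoint unitary $W_i$ that interchanges $X_i$ and $X_{i+1}$ and commutes with the other $X_j$, such that
\[
S_i=\begin{cases}\kappa\sgn(X_i-X_{i+1})+\rho\,W_i&\text{where }X_i\ne X_{i+1},\\ W_i&\text{where }X_i=X_{i+1}.\end{cases}
\]
\item[(c)] $W_iW_j=W_jW_i$ for $|i-j|>1$. Also $W_iW_{i+1}W_i=W_{i+1}W_iW_{i+1}$ on the complement of the spectral subspace where $X_i=X_{i+1}=X_{i+2}\in I$.
\end{enumerate}
Part (a) follows from (X2) in any $C^*$-algebra.
\end{lemma}

\begin{proof}
Put $S=S_i$ and $D=X_i-X_{i+1}$. Subtracting and adding (X2) and its adjoint shows that $S$ commutes with $X_i+X_{i+1}$ and that $SD+DS=2\kappa|D|$. Hence $S$ commutes with $D^2$ and $|D|$. Then $SX_{i+1}-X_{i+1}S=\kappa|D|-SD$, and the modulus of this operator is $\rho|D|$. Together with (X2) this gives (a).

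On the support of $D$, the operator $\varepsilon=\sgn D$ satisfies $S\varepsilon+\varepsilon S=2\kappa$. So $(S-\kappa\varepsilon)/\rho$ is an involution there and anticommutes with $D$. This gives (b), and the first claim of (c) follows from (X1).

For the braid relation, split the space according to the order of the values of $X_i,X_{i+1},X_{i+2}$, ties included. Consider a pattern with three distinct values, or one with $X_i=X_{i+1}\ne X_{i+2}$. Substitute (b) into \eqref{eq:braid} and take the component going to the reversed pattern. The right side contributes nothing. The left side gives $\rho^3$, respectively $\rho^2$, times $W_iW_{i+1}W_i-W_{i+1}W_iW_{i+1}$.

The subspace on which $(W_iW_{i+1})^3=1$ is invariant under $W_i$ and $W_{i+1}$. So it also contains the other patterns with exactly two equal values. Three equal atoms are covered by (X3).
\end{proof}

By (b), for every bounded Borel function $F$ of the labels there are two more such functions with
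\begin{equation}\label{eq:move}
S_iF=F_1S_i+F_2 .
\end{equation}

\begin{proposition}\label{prop:finite}
A labelled module of finite rank $m$ that generates a factor is a multiple of a finite-dimensional irreducible one. An irreducible one is determined by a Young distribution $\Lambda$ with $|\Lambda|=m$, defined in the proof.
\end{proposition}

\begin{proof}
Symmetric polynomials in the $X_i$ are central, hence scalar. So the joint spectrum is the orbit of one nonincreasing sequence $\mathbf x$. By \eqref{eq:move}, the generated algebra $\N$ is finite-dimensional. Let $e$ be the spectral projection of $\mathbf x$. Let $H_{\mathbf x}$ be the subalgebra generated by the $S_i$ with $x_i=x_{i+1}$; it commutes with $e$.

We claim that $e\N e=H_{\mathbf x}e$. The space $\N e$ is spanned by words in the $W_i$ applied to $e$. By Lemma \ref{lem:W}(b), modulo shorter words such a word is proportional to the same word in the $S_i$. By \eqref{eq:braid}, the $S_i$ satisfy the Coxeter relations modulo shorter words. Hence $\N e=\sum_wW_wH_{\mathbf x}e$, where $W_w$ is a reduced word for a minimal coset representative $w$ modulo the stabilizer of $\mathbf x$. Since $eW_we=0$ for $w\ne1$, the claim follows.

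All spectral projections of points of the orbit are conjugate to $e$, so $e$ has central support $1$. Therefore the module is irreducible exactly when the range of $e$ is an irreducible $H_{\mathbf x}$-module. This range is then $\bigotimes_xV_{\Lambda(x)}$, where $|\Lambda(x)|$ is the multiplicity of $x$ in $\mathbf x$. By (X3), $\Lambda$ is a Young distribution.

If two irreducible modules have the same $\Lambda$, the claim applies to their direct sum and shows that it generates a factor. So they are equivalent.
\end{proof}

We write $V_\Lambda$ for this module. It exists for every $\Lambda$, as we will see in Section \ref{sec:model}.

\subsection{Regular sequences of Young diagrams}

A \emph{corner} of $\mu$ is a removable box. The numbers $p_\mu(b)=\dim(\mu-b)/\dim\mu$ form a probability measure on the corners. By the hook formula,
\begin{equation}\label{eq:hook}
p_\mu(b)=\frac1{|\mu|}\prod\frac{h}{h-1},
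\end{equation}
where $h$ runs over the hook lengths of the other boxes in the row and the column of $b$. Let $\mu^+=\mu+b_0$, let $b$ be a corner of $\mu$, and put $d=\ct(b)-\ct(b_0)$. Then \eqref{eq:hook} gives
\begin{equation}\label{eq:add}
p_{\mu^+}(b)=\frac{|\mu|}{|\mu^+|}\Bigl(1-\frac1{d^2}\Bigr)p_\mu(b),
\end{equation}
where the left side is read as zero if $b$ is not a corner of $\mu^+$.

Call row $i$ \emph{long} if $\alpha_i>0$, and column $j$ \emph{long} if $\beta_j>0$. We consider sequences of diagrams and boxes and suppress the index.

\begin{definition}
A sequence $\mu$ with $|\mu|\to\infty$ is \emph{regular} if:
\begin{enumerate}
\item[(i)] for each long row $i$ we have $\mu_i-\mu_{i+1}\to\infty$, and the mass of the corner in that row tends to $\alpha_i$; the same holds for long columns with $\beta_j$;
\item[(ii)] $\sum_bp_\mu(b)^2\to\sum\alpha_i^2+\sum\beta_j^2$.
\end{enumerate}
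\end{definition}

\begin{proposition}\label{prop:good}
There are integers $N_k\to\infty$ and sets $\mathcal G_k$ of diagrams with $N_k$ boxes such that the $\tau_\omega$-probability of $\mathcal G_k$ tends to $1$ and every sequence chosen from the $\mathcal G_k$ is regular.
\end{proposition}

\begin{proof}
Let $N$ be uniform in $\{1,\dots,L\}$ and independent of the random path, and put $\mu=\lambda(N)$. We show that (i) and (ii) hold in probability as $L\to\infty$. The proposition then follows by choosing suitable values of $N$, since only countably many conditions are involved.

Given $\mu$, the last added box has law $p_\mu$. So if $p_i$ is the mass of row $i$, then $\E p_i=\E\lambda_i(L)/L\to\alpha_i$.

Put $\Delta_i=\mu_i-\mu_{i+1}$. The hook lengths in row $i$ are distinct and omit the value $\Delta_i+1$. Those above the corner are at least $\Delta_{i-1}+2$. Hence \eqref{eq:hook} gives
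\[
p_i\le\frac{\mu_i+1}{N}\Bigl(1-\frac1{\Delta_i+1}\Bigr)\Bigl(1+\frac1{\Delta_{i-1}+1}\Bigr)^{i-1},
\]
with the last factor absent for $i=1$. Let row $i$ be long, and assume by induction that $\Delta_{i-1}\to\infty$. Then $p_i\le\alpha_i\bigl(1-\frac1{\Delta_i+1}\bigr)+o(1)$ in probability. Since $\E p_i\to\alpha_i$, this forces $\Delta_i\to\infty$ and $p_i\to\alpha_i$. Columns are symmetric, so (i) holds.

For (ii) we estimate the entropy $\eta=-\sum_bp_\mu(b)\log p_\mu(b)$. Telescoping gives $L\,\E\eta=\E\log\dim\lambda(L)$. To bound this from below we use the standard coupling with a Plancherel subdiagram (cf.\ \cite[Section 3]{Gor}). Write
\[
s_\lambda(\omega)=\sum_\zeta s_{\lambda/\zeta}(\omega_0)\,\frac{\gamma^{|\zeta|}\dim\zeta}{|\zeta|!},
\]
where $\omega_0$ is the specialization with the same $\alpha,\beta$ and $p_1\mapsto1-\gamma$. All terms are nonnegative, so they couple $\lambda(L)$ with a subdiagram $\zeta$. For $|\zeta|=k$ we have $\sum_{|\lambda|=L}\dim\lambda\cdot s_{\lambda/\zeta}=\binom Lk\dim\zeta\cdot p_1^{L-k}$. Thus $k$ is binomial with parameters $L,\gamma$, and given $k$ the law of $\zeta$ is $(\dim\zeta)^2/k!$. The entropy of this law is at most $k\log2$, so the conditional mean of $2\log\dim\zeta$ is at least $\log k!-k\log2$. Since $\dim\lambda\ge\dim\zeta$, we get
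\begin{equation}\label{eq:entropy}
\E\eta\ge\tfrac\gamma2\log L-O(1).
\end{equation}

Fix an integer $J$ and $\epsilon>0$. Let $C_1$ be the set of corners in the first $J$ rows or columns. Let $C_2$ be the set of the other corners of mass at least $\epsilon$, and $C_3$ the rest. There are at most $\sqrt{2L}$ corners, so
\[
\eta\le\log(2J+\epsilon^{-1}+1)+p_\mu(C_3)\log\sqrt{2L}.
\]
By \eqref{eq:entropy}, $\liminf\E p_\mu(C_3)\ge\gamma$. Also $\E p_\mu(C_1)\to\sum_{i\le J}(\alpha_i+\beta_i)$. Therefore $\limsup\E p_\mu(C_2)\le\sum_{i>J}(\alpha_i+\beta_i)$.

The sum of $p_\mu(b)^2$ over $C_2\cup C_3$ is at most $p_\mu(C_2)+\epsilon$. The sum over $C_1$ tends to $\sum_{i\le J}(\alpha_i^2+\beta_i^2)$ in probability. Letting $\epsilon\to0$ and $J\to\infty$ proves (ii).
\end{proof}

Let $\mu$ be regular. A sequence of boxes is \emph{near} $\mu$ if it lies in skew diagrams $\mu^+/\mu^-$ of bounded size, where $\mu^-\subset\mu\subset\mu^+$. It is \emph{neutral} if it eventually leaves each long row and each long column. Passing to a subsequence, we can always assume that a sequence near $\mu$ is neutral or stays in one long row or column. We use two observations about sequences $b,b'$ near $\mu$.
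\begin{enumerate}
\item[(N1)] If $b$ stays in a long row (column) and $\ct(b)-\ct(b')$ is bounded, then $b'$ is eventually in the same row (column).
\item[(N2)] If $b$ is neutral and $D$ is fixed, the total mass of the corners with content within $D$ of $\ct(b)$ tends to zero.
\end{enumerate}
The first holds because the gaps in (i) tend to infinity. For the second, there are at most $2D+1$ such corners. They are neutral by (N1), and (i) and (ii) force the mass of a neutral corner to tend to zero.

\begin{lemma}\label{lem:stable}
Let $\mu^+=\mu+b_0$. If one of $\mu,\mu^+$ is regular, then so is the other. Moreover, $p_\mu$ and $p_{\mu^+}$ differ by $o(1)$ in total variation, once their corners in the row (column) of $b_0$ are identified in the case where $b_0$ stays in a long row (column).
\end{lemma}

\begin{proof}
The gap conditions are clearly preserved, so it suffices to prove the second claim. Suppose $b_0$ stays in a long row or column. By (N1), the factor in \eqref{eq:add} tends to $1$ uniformly on all the other corners, which proves the claim.

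Suppose $b_0$ is neutral. By \eqref{eq:add}, the distance between the two measures is $p_{\mu^+}(b_0)$. If $\mu^+$ is regular, this tends to zero by (N2). If $\mu$ is regular, it is at most $|\mu^+|^{-1}+\sum_bp_\mu(b)\,d^{-2}$, which tends to zero by (N2).
\end{proof}

For a box $b$ addable to $\mu$ put
\[
x_\mu(b)=\sum_{b'}p_\mu(b')\,g\bigl(\ct(b)-\ct(b')\bigr).
\]
For any box $b\notin\mu$, in row $i$ and column $j$, put
\[
\ell_\mu(b)=\kappa\sum_{b'}p_\mu(b')\sgn\bigl(\ct(b)-\ct(b')\bigr)+(1-\kappa)(\alpha_i-\beta_j).
\]

\begin{lemma}\label{lem:asym}
Let $\mu$ be regular, and let $\tilde\mu\supset\mu$ with $|\tilde\mu/\mu|$ bounded.
\begin{enumerate}
\item[(a)] Let $b$ be addable to $\tilde\mu$. Then $x_{\tilde\mu}(b)-\ell_\mu(b)\to0$. If $b$ stays in a long row or column, $\ell_\mu(b)$ tends to the corresponding atom. If $b$ is neutral, the distance from $\ell_\mu(b)$ to $I$ tends to zero.
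\item[(b)] Let $b,b'\in\tilde\mu/\mu$ and $d=\ct(b)-\ct(b')\ne0$. Then
\[
g(d)\bigl(\ell_\mu(b)-\ell_\mu(b')\bigr)-\kappa\,\bigl|\ell_\mu(b)-\ell_\mu(b')\bigr|\to0 .
\]
\item[(c)] If $b$ is a random corner with law $p_\mu$, then the law of $x_{\mu-b}(b)$ tends weakly to $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:stable}, $\tilde\mu$ is regular and $\ell_{\tilde\mu}(b)-\ell_\mu(b)\to0$. The function $g(d)-\kappa\sgn d$ vanishes at infinity and equals $\pm(1-\kappa)$ at $d=\pm1$. If $b$ stays in the long row $i$, the only corner at bounded distance is the one in that row, with $d=1$ and mass tending to $\alpha_i$. Columns are symmetric. If $b$ is neutral, we use (N2) and note that $\alpha_i,\beta_j\to0$. In each case $x_{\tilde\mu}(b)-\ell_{\tilde\mu}(b)\to0$.

For $b$ in the long row $i$, the mass of the corners of larger content tends to $\sum_{k<i}\alpha_k$, so $\ell_\mu(b)\to\hat\alpha_i$. For neutral $b$, the corners of larger content have mass at least $|\alpha|-o(1)$, and those of smaller content have mass at least $|\beta|-o(1)$. This gives the last claim.

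(b) If $d$ is bounded, then $\ell_\mu(b)-\ell_\mu(b')\to0$ by (N1), (N2) and (a). Otherwise we may assume $d\to+\infty$, so that $g(d)\to\kappa$. Then $b$ is eventually weakly above and weakly to the right of $b'$, since otherwise $\tilde\mu/\mu$ would contain a rectangle with more than $d$ boxes. Hence $\ell_\mu(b)\ge\ell_\mu(b')$, and the claim follows.

(c) Order the corners by increasing content, and let $b(u)$ be the corner at quantile $u\in(0,1)$. If $1-\sum_{k\le i}\alpha_k<u<1-\sum_{k<i}\alpha_k$, then $b(u)$ is eventually in row $i$. Columns are symmetric. If $|\beta|<u<1-|\alpha|$, then $b(u)$ is neutral, and $\ell_{\mu-b(u)}(b(u))\to\kappa(2u-1)$ by (N2) and Lemma \ref{lem:stable}. Apply (a) to the regular sequence $\mu-b(u)$. We see that $x_{\mu-b(u)}(b(u))$ converges for almost every $u$, and the limit has law $\nu$.
\end{proof}

\subsection{Label operators: proofs}

\begin{proof}[Proof of Theorem \ref{thm:labels}]
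Uniqueness is clear: \eqref{eq:X} and Lemma \ref{lem:W}(a) determine $X_m,X_{m-1},\dots,X_1$ on $E_{m,n}$. For existence put
\[
X_i^N=\int uS_iu^*\,du,
\]
where $du$ is the Haar measure of the unitary group of $H[i+1,N]$. This self-adjoint contraction lies in $H[i,N]$ and commutes with $H[i+1,N]$. By \eqref{eq:young} it is diagonal in Young's basis, with eigenvalue $x_{\lambda^{i+1}}(b_i)$. In particular the $X_i^N$ commute and satisfy (X1). We let $N$ run over the sequence $N_k$ of Proposition \ref{prop:good}.

\emph{Step 1: the relations hold asymptotically.} Fix $m$. Let $\Pi_k$ be the central projection of $H[m+1,N]$ onto the diagrams obtained from members of $\mathcal G_k$ by deleting $m$ boxes. It commutes with $S_i$ for $i<m$ and with $X_i^N$ for $i\le m$. Since $\K$ has type $\omega$, we have $\Pi_k\xi\to\xi$ for $\xi\in E_{m,n}$.

Along any sequence of basis vectors in the range of $\Pi_k$, the diagrams $\mu=\lambda^{m+1}$ are regular by Lemma \ref{lem:stable}. So the limits in Lemma \ref{lem:asym} are uniform on this range.

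Let $L_i$ be the diagonal operator with eigenvalue $\ell_\mu(b_i)$. By Lemma \ref{lem:asym}(a), $\|(X_i^N-L_i)\Pi_k\|\to0$, and the eigenvalues approach $\Omega$. By \eqref{eq:young}, $S_iL_i-L_{i+1}S_i$ is diagonal, with eigenvalue $g(d)(\ell_\mu(b_i)-\ell_\mu(b_{i+1}))$. So Lemma \ref{lem:asym}(b) gives (X2) up to $o(1)$ in norm.

If the eigenvalues of $L_i$ and $L_{i+1}$ both tend to a row atom, then $b_i$ and $b_{i+1}$ eventually lie in one row, where $S_i=1$. Columns are symmetric. Thus
\[
\bigl\|(S_i-r(x,x))\,\varphi(X_i^N)\,\varphi(X_{i+1}^N)\,\Pi_k\bigr\|\to0
\]
for every atom $x$ and every continuous $\varphi$ vanishing on $\Omega\setminus\{x\}$.

Finally, (X2) holds exactly in the $C^*$-algebra of bounded sequences in $\Pi_kH(N_k)\Pi_k$ modulo null sequences. Hence the formula of Lemma \ref{lem:W}(a) also holds up to $o(1)$ in norm on the range of $\Pi_k$.

\emph{Step 2: convergence.} Let $\xi\in E_{m,n}$ with $m\ge1$, and let $u$ be a unitary in $H[m+1,N]$. Then $u^*\xi=\bar u'\xi$, where $\bar u'$ is obtained from $u$ by conjugating coefficients and replacing $T_{m+i}$ by $T'_{n+i}$. So
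\[
X_m^N\xi=\Bigl(\int u\bar u'\,du\Bigr)S_m\xi .
\]
The map $u\mapsto u\bar u'$ is a unitary representation. Its fixed vectors are those on which $T_{m+i}$ and $T'_{n+i}$ agree for $m<m+i<N$. The projections onto these spaces decrease to $P_{m,n}$. Hence $X_m^N\xi\to P_{m,n}S_m\xi$.

Now let $i<m$, and suppose that $X_{i+1}^N$ converges strongly on $E_{m,n}$. The limit preserves $E_{m,n}$, because $X_{i+1}^N$ commutes with the right action and with $T_j$ for $m<j<N$. The operator $S_i$ also preserves $E_{m,n}$. Therefore the right side of Lemma \ref{lem:W}(a), formed from $S_i$ and $X_{i+1}^N$, converges strongly on $E_{m,n}$. By Step 1, so does $X_i^N$.

By descending induction and density, every $X_i^N$ converges strongly on $\K$. The limits satisfy \eqref{eq:X}, and by Step 1 they make $\K$ a labelled module.

\emph{Step 3: the law.} The element $X_{m+1}^N$ lies in $H[m+1,N]$. So for a unit vector $\xi\in E_{m,n}$ we have
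\[
\langle\varphi(X_{m+1}^N)\xi,\xi\rangle=\E\,\varphi\bigl(x_{\mu-b}(b)\bigr),
\]
where $\mu$ has the law of $\lambda(N-m)$ and $b$ has law $p_\mu$. By Lemma \ref{lem:asym}(c), the spectral measure of $X_{m+1}$ in the state $\xi$ is $\nu$. Polarization gives \eqref{eq:law}.
\end{proof}

\section{The algebra acting on the invariants}

In this section $\K$ is admissible of type $\omega$. We write $W'_j$ for the right analogues of the $W_i$, and $P=P_{m,n}$. By \eqref{eq:law}, for $m\ge1$ and every bounded Borel $F$,
\begin{equation}\label{eq:cond}
P\,F(X_m,X_{m+1})\,P=\Bigl(\int F(X_m,t)\,\nu(dt)\Bigr)P .
\end{equation}

\begin{lemma}\label{lem:one}
For $m\ge1$ and bounded Borel $\varphi$ we have
\[
PW_mP=r(X_m,X_m)\,\nu(\{X_m\})\,P,\qquad
PS_m\varphi(X_{m+1})P=\Bigl(\int r(X_m,t)\varphi(t)\,\nu(dt)\Bigr)P .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the spectral projection of $\{X_m\ne X_{m+1}\}$. By \eqref{eq:cond}, the spectral subspace where $X_m=X_{m+1}\in I$ is orthogonal to $E_{m,n}$. Off that subspace, Lemma \ref{lem:W}(b) and (X3) give
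\[
S_m=r(X_m,X_{m+1})+\rho\,W_m\chi .
\]
Compress this by $P$ and use \eqref{eq:X}, \eqref{eq:cond} and \eqref{eq:self}. We get $X_mP=X_mP+\rho\,PW_m\chi P$, so $PW_m\chi P=0$. Hence also
\[
PW_m\chi\,\varphi(X_{m+1})P=\varphi(X_m)\,PW_m\chi P=0 .
\]
Both formulas now follow from \eqref{eq:cond} and (X3).
\end{proof}

\begin{lemma}\label{lem:two}
For $m,n\ge1$ we have $PW_mW'_nP=P_{m-1,n-1}$.
\end{lemma}

\begin{proof}
Let $\K_0$ be the spectral subspace on which neither $(X_i)_{i\ge m}$ nor $(Y_j)_{j\ge n}$ takes a value in $I$ twice. It contains $E_{m,n}$, by \eqref{eq:law} applied at all higher levels. By Lemma \ref{lem:W}(c), the operators
\[
U_j=W_{m+j}W'_{n+j},\qquad j\ge0,
\]
define on $\K_0$ a unitary representation of the group of finite permutations of $\{0,1,2,\dots\}$.

Suppose that $X_{m+i}\zeta=Y_{n+i}\zeta$ for $i=j$ and $i=j+1$. Then Lemma \ref{lem:W}(b) shows that
\begin{equation}\label{eq:equiv}
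U_j\zeta=\zeta\quad\Longleftrightarrow\quad S_{m+j}\zeta=S'_{n+j}\zeta .
\end{equation}
In view of \eqref{eq:XY}, the $U_j$ with $j\ge1$ fix $E_{m,n}$, and all the $U_j$ fix $E_{m-1,n-1}$.

Conversely, let $\zeta\in\K_0$ be fixed by all the $U_j$. Then $\|(X_{m+j}-Y_{n+j})\zeta\|$ does not depend on $j\ge0$. It tends to zero as $j\to\infty$, by \eqref{eq:XY} and admissibility. So it vanishes, and \eqref{eq:equiv} gives $\zeta\in E_{m-1,n-1}$. Thus $P_{m-1,n-1}$ is the projection onto the fixed vectors in $\K_0$.

This projection is the strong limit of the averages over the permutations of $\{0,\dots,L\}$. The stabilizer of $0$ fixes $E_{m,n}$ and has two double cosets. So the compression of the average by $P$ equals $\frac1{L+1}P+\frac L{L+1}PU_0P$. Let $L\to\infty$.
\end{proof}

\begin{corollary}\label{cor:cancel}
Let $m,n\ge1$, and let $\xi\in E_{m,n}$ satisfy $X_m\xi=x\xi$ and $Y_n\xi=y\xi$. Then $\|P_{m-1,n-1}\xi\|^2$ equals $\nu(\{x\})\|\xi\|^2$ if $x=y$, and $0$ otherwise.
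\end{corollary}

\begin{proof}
By Lemma \ref{lem:two}, the quantity equals $\langle W_mW'_n\xi,\xi\rangle$. The vector $W_mW'_n\xi$ lies in the subspace where $X_{m+1}=x$ and $Y_{n+1}=y$. So we may replace the second $\xi$ by its projection $\xi_1$ to that subspace. If $x\ne y$, then $\xi_1=0$ by \eqref{eq:XY}. If $x=y$, then $\|\xi_1\|^2=\nu(\{x\})\|\xi\|^2$. When this is nonzero, $x$ is an atom and $W_mW'_n\xi_1=\xi_1$ by (X3).
\end{proof}

Let $\N_{m,n}$ be the von Neumann algebra generated by the left $H(m)$, the right $H(n)$, and the labels $X_1,\dots,X_m,Y_1,\dots,Y_n$. It commutes with $P_{m,n}$. Let $\C_{m,n}$ be the von Neumann algebra on $E_{m,n}$ generated by $\N_{m,n}$ and the projections $P_{m-k,n-k}$, $k\ge1$.

\begin{theorem}[Compression theorem]\label{thm:corner}
$P_{m,n}\,\B\,P_{m,n}=\C_{m,n}$.
\end{theorem}

\begin{proof}
Clearly $\C_{m,n}\subset P\B P$. The increasing algebras $\N_{m+k,n+k}$ generate $\B$. So by induction it is enough to prove $P\,\C_{m+1,n+1}P\subset\C_{m,n}$ for all $(m,n)$. The projections among the generators of $\C_{m+1,n+1}$ are dominated by $P$. It therefore suffices to prove
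\[
P\,\N_{m+1,n+1}\,P\subset\C_{m,n}.
\]

We have $H(m+1)=H(m)+H(m)S_mH(m)$. Together with \eqref{eq:move} and Lemma \ref{lem:W}(b), this shows that $\N_{m+1,n+1}$ is the weakly closed span of the elements
\[
h_1\,F\,Z\,h_2,\qquad h_1,h_2\in H(m)\otimes H(n),\quad Z\in\{1,\ W_m,\ W'_n,\ W_mW'_n\}.
\]
Here $F$ is a bounded Borel function of $X_1,\dots,X_{m+1},Y_1,\dots,Y_{n+1}$, and terms involving $W_0$ or $W_0'$ are omitted. We may take $F$ to be a product of functions of one variable.

The factors that lie in $\N_{m,n}$ commute with $P$. By \eqref{eq:XY}, what remains has the form
\[
P\varphi(X_{m+1})ZP=P\varphi(Y_{n+1})ZP .
\]
For $Z=1$ this is a multiple of $P$, by \eqref{eq:law}. For $Z=W_m$ and $Z=W_mW'_n$ it equals $PZP\,\varphi(X_m)$, which lies in $\C_{m,n}$ by Lemmas \ref{lem:one} and \ref{lem:two}. The case $Z=W'_n$ is symmetric.
\end{proof}

\section{Groupoid construction of the bimodules}\label{sec:model}

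\subsection{Words}

Fix $\omega$. Our alphabet is $\Omega$ together with finitely many \emph{auxiliary} letters. Each auxiliary letter has a label in $I$, and a letter from $\Omega$ is its own label. Order the alphabet so that the label is a nondecreasing function of the letter. For distinct letters put $r(x,t)=\kappa$ if $x>t$ and $r(x,t)=-\kappa$ if $x<t$.

Take a finite word in which only atoms are repeated. On functions on its rearrangements define
\begin{equation}\label{eq:R}
(S_iF)(\mathbf x)=r(x_i,x_{i+1})\,F(\mathbf x)+\rho\,\mathbf 1_{x_i\ne x_{i+1}}\,F(\dots,x_{i+1},x_i,\dots).
\end{equation}
This is a representation of the Hecke algebra. Indeed, consider the parabolic subalgebra attached to the nondecreasing rearrangement, and its character with $T_i=q$ on repeated row atoms and $T_i=-1$ on repeated column atoms. Then \eqref{eq:R} is the induced module, written in the basis $q^{-l(w)/2}T_w$ indexed by minimal coset representatives. Since the $T_w$ are invertible, every basis vector is cyclic.

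Let $\tilde X_i$ be multiplication by the label of the $i$th letter. A $2\times2$ computation gives (X2), and (X1), (X3) are evident. So we have a labelled module.

Given a Young distribution $\Lambda$, let $\mathbf a$ be a word containing each atom $x$ exactly $|\Lambda(x)|$ times, and containing $|\Lambda(x)|$ distinct auxiliary letters of label $x$ for each $x\in I$. The subspace with nonincreasing labels is a tensor product of one-dimensional modules at the atoms and regular modules at the points of $I$. By Proposition \ref{prop:finite}, the labelled module of $\mathbf a$ is
\begin{equation}\label{eq:dec}
\bigoplus_{\Lambda'}\Bigl(\prod_x\dim\Lambda'(x)\Bigr)V_{\Lambda'},
\end{equation}
summed over the Young distributions with $|\Lambda'(x)|=|\Lambda(x)|$ for all $x$. In particular, every $V_\Lambda$ exists.

\subsection{Pairs of words}

Let $(\Lambda,\M)$ be a reduced pair, $m=|\Lambda|$ and $n=|\M|$. Choose words $\mathbf a,\mathbf b$ for $\Lambda,\M$ as above, with different auxiliary letters. They have no letter in common.

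Let $\mathcal X_k$ be the set of pairs $(\mathbf x,\mathbf y)$ such that $\mathbf x$ is a rearrangement of $\mathbf a\mathbf z$ and $\mathbf y$ is a rearrangement of $\mathbf b\mathbf z$, for some nonincreasing $\mathbf z\in\Omega^k$. The pair determines $\mathbf z$. Equip $\mathcal X_k$ with the measure $\nu^{\otimes k}$ in $\mathbf z$ and the counting measure on the finite fibres. On $\LL_k=L^2(\mathcal X_k)$, formula \eqref{eq:R} acts in $\mathbf x$ and in $\mathbf y$. This gives commuting labelled modules of ranks $m+k$ and $n+k$, with labels $\tilde X_i$ and $\tilde Y_j$.

The map $(\mathbf x,\mathbf y,t)\mapsto(\mathbf xt,\mathbf yt)$ identifies $\mathcal X_k\times(\Omega,\nu)$ with the part of $\mathcal X_{k+1}$ where the last letters agree. It preserves the measure, because sorting $\mathbf zt$ is piecewise a permutation of coordinates. Embed $\LL_k$ in $\LL_{k+1}$ as the functions supported on this part and independent of $t$. The embedding is isometric and commutes with all the operators defined on $\LL_k$. The completion of $\bigcup\LL_k$ is a bimodule, which we denote by $\K(\mathbf a,\mathbf b)$.

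\begin{theorem}[Construction theorem]\label{thm:model}
The bimodule $\K(\mathbf a,\mathbf b)$ is admissible of index $m-n$ and type $\omega$. It is generated by $\LL_0\subset E_{m,n}$. On $\LL_0$ we have $P_{m-1,n-1}=0$, $X_i=\tilde X_i$ for $i\le m$, and $Y_j=\tilde Y_j$ for $j\le n$.

Each irreducible summand $V=V_{\Lambda'}\otimes V_{\M'}$ of $\LL_0$ generates an irreducible bimodule in which $E_{m,n}=V$ and $E_{m-1,n-1}=0$. Orthogonal summands generate orthogonal bimodules.
\end{theorem}

\begin{proof}
\emph{Step 1: admissibility and type.} The matrix \eqref{eq:R} is symmetric, so $\LL_k\subset E_{m+k,n+k}$. For a unit vector $F\in\LL_k$ and $h\in H(l)$, the value $\tau_F(h)$ is the integral, over nonincreasing $\mathbf z\in\Omega^l$, of the trace of $h$ on the rearrangements of $\mathbf z$.

The Frobenius characteristic of this induced module is a product of factors of three kinds. A row atom occurring $j$ times gives $h_j$, a column atom occurring $j$ times gives $e_j$, and each letter from $I$ gives $h_1$. Integrating and summing over $l$, we obtain
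\[
e^{\gamma h_1}\prod_i\Bigl(\sum_j\alpha_i^jh_j\Bigr)\prod_i\Bigl(\sum_j\beta_i^je_j\Bigr)=\sum_\lambda s_\lambda(\omega)\,s_\lambda
\]
by the Cauchy identity. So $\tau_F=\tau_\omega$, and the type is $\omega$ by Lemma \ref{lem:type}.

\emph{Step 2: labels of the random letters.} Let $Q_k$ be the projection onto $\LL_k$. For $F\in\LL_k$ and $m+k\ge1$, formula \eqref{eq:R} gives
\begin{equation}\label{eq:Q}
Q_kS_{m+k}\,\varphi(\tilde X_{m+k+1})F=\Bigl(\int r(\tilde X_{m+k},t)\,\varphi(t)\,\nu(dt)\Bigr)F .
\end{equation}
The second term of \eqref{eq:R} does not contribute, since it makes the last letters of the two words differ.

Take $k\ge1$, $\varphi=1$ and $F\in\LL_{k-1}$. Since $Q_k\le P_{m+k,n+k}$, equations \eqref{eq:X}, \eqref{eq:Q} and \eqref{eq:self} give $Q_kX_{m+k}F=\tilde X_{m+k}F$. On the other hand, by \eqref{eq:law},
\[
\|X_{m+k}F\|^2=\|F\|^2\int t^2\,\nu(dt)=\|\tilde X_{m+k}F\|^2 .
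\]
Hence $X_{m+k}F=\tilde X_{m+k}F=\tilde Y_{n+k}F$. The operator $\tilde Y_{n+k}$ commutes with the left action, and so with $X_{m+k}$. Therefore
\begin{equation}\label{eq:tail}
\varphi(X_{m+k})F=\varphi(\tilde X_{m+k})F\qquad(F\in\LL_{k-1}).
\end{equation}

By \eqref{eq:tail}, the bimodule generated by $\LL_0$ contains all square-integrable functions supported on the pairs $(\mathbf a\mathbf z,\mathbf b\mathbf z)$. Every basis vector in \eqref{eq:R} is cyclic, and only finitely many order patterns occur for each $k$. So this bimodule contains every $\LL_k$.

\emph{Step 3: labels of the extra letters.} Let $m\ge1$, and let $F\in\LL_0$ be a unit vector with $\tilde X_mF=x_0F$. Let $\vartheta$ be the spectral measure of $X_m$ in the state $F$ minus the unit mass at $x_0$. Compute $\langle S_m\varphi(X_{m+1})F,F\rangle$ once by Lemma \ref{lem:one}, and once by \eqref{eq:tail} and \eqref{eq:Q}. Since $\varphi$ is arbitrary,
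\[
\int r(x,t)\,\vartheta(dx)=0\qquad\text{for $\nu$-almost every }t .
\]

The total mass of $\vartheta$ is zero. So for $t=\hat\alpha_1$ the equation reads $(1+\kappa)\,\vartheta(\{\hat\alpha_1\})=0$. By induction $\vartheta$ vanishes on all row atoms, and likewise on all column atoms. If $\gamma=0$, then $I$ is a point and $\vartheta=0$. If $\gamma>0$, the equation says that $\vartheta((t,\infty))=0$ for almost every $t\in I$, and again $\vartheta=0$.

Thus $X_m=\tilde X_m$ on $\LL_0$. Lemma \ref{lem:W}(a) extends this to all $i\le m$, and the right side is symmetric. The pair $(\Lambda,\M)$ is reduced, so Corollary \ref{cor:cancel} gives $P_{m-1,n-1}\LL_0=0$.

\emph{Step 4: decomposition.} By Step 3, each summand $V$ is invariant under $\C_{m,n}$. By Theorem \ref{thm:corner}, $P_{m,n}\B V=V$. So the bimodule generated by $V$ has $E_{m,n}=V$ and $E_{m-1,n-1}=0$, and it is orthogonal to any summand orthogonal to $V$. An operator in its commutant preserves $V$ and commutes with $\N_{m,n}$. Such an operator is scalar on $V$, and hence everywhere.
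\end{proof}

Together with \eqref{eq:dec}, the theorem decomposes $\K(\mathbf a,\mathbf b)$ into irreducibles. In particular, $\K(\mathbf a,\mathbf b)$ is irreducible when $\Lambda(x)$ and $\M(x)$ have at most one box each for every $x\in I$.

\section{Classification: proofs}

\subsection{Proof of Theorem \ref{thm:hecke}}

\emph{Parameters.} Let $\K\ne0$ be admissible, and suppose that $\B$ is a factor. By Lemma \ref{lem:type}, $\K$ has a type $\omega$. Let $(m,n)$ be the smallest pair with $E=E_{m,n}\ne0$. By Theorem \ref{thm:corner}, $\N_{m,n}$ acts on $E$ as the factor $P_{m,n}\B P_{m,n}$. So the left and the right labelled modules on $E$ each generate a factor. By Proposition \ref{prop:finite}, $E$ is a multiple of $V_\Lambda\otimes V_\M$, with $|\Lambda|=m$ and $|\M|=n$.

Suppose that an atom $x$ occurs in both $\Lambda$ and $\M$. Permuting labels by the operators $W_i$ and $W'_j$, we find a nonzero $\xi\in E$ with $X_m\xi=Y_n\xi=x\xi$. Then $P_{m-1,n-1}\xi\ne0$ by Corollary \ref{cor:cancel}, which contradicts minimality. So $(\Lambda,\M)$ is reduced. The triple $(\omega,\Lambda,\M)$ depends only on the equivalence class of $\K$, because the labels are canonical.

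\emph{Type I.} The corner $P_{m,n}\B P_{m,n}$ is finite-dimensional and nonzero, so the factor $\B$ is of type I. A general admissible bimodule is a direct integral of factor bimodules. Almost all of them are admissible, since the projections $P_{m,n}$ decompose and increase to $1$. This proves the type I property.

\emph{Injectivity.} If $\K$ is irreducible, then $P_{m,n}\B P_{m,n}$ is the algebra of all operators on $E$, so $E=V_\Lambda\otimes V_\M$. Let two irreducible bimodules have the same triple. Their direct sum is admissible of type $\omega$, and its lowest subspace consists of two copies of $V_\Lambda\otimes V_\M$. By Theorem \ref{thm:corner}, the compression of $\B$ to this subspace is a factor. If the two bimodules were inequivalent, the projection onto the first would be a central element of $\B$ with a nonscalar compression. So they are equivalent.

\emph{Surjectivity.} By \eqref{eq:dec} and Theorem \ref{thm:model}, every triple with a reduced pair occurs. \qed

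\subsection{Examples and a corollary}

Let $\alpha_1=1$. Then $\Omega=\{-\kappa,1\}$, and the diagrams at the atom are determined by the index and the remaining data. So the irreducible bimodules of a given index correspond to the pairs of Young diagrams $\Lambda(-\kappa),\M(-\kappa)$, as for $S(\infty)$.

Let $\alpha=\beta=0$. Then $\Omega=[-\kappa,\kappa]$, and every pair is reduced. The bimodules with $|\Lambda|=|\M|=1$ are indexed by the points $(x,y)$ of the square $[-\kappa,\kappa]^2$. The space $E_{1,1}$ is spanned by one unit vector $\xi$, and the parameters are the matrix elements
\[
x=\langle S_1\xi,\xi\rangle,\qquad y=\langle S'_1\xi,\xi\rangle .
\]
For $S(\infty)$ there is a single representation in place of this square.

The labels also give information about the finite factors themselves.

\begin{corollary}
Let $q>1$, and let $\mathcal M$ be the finite factor generated by $H$ in the representation attached to $\tau_\omega$. The commutant of $\{T_2,T_3,\dots\}$ in $\mathcal M$ is generated by $X_1$ and is isomorphic to $L^\infty(\Omega,\nu)$.
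\end{corollary}

\begin{proof}
The space $L^2(\mathcal M)$ is an admissible bimodule of type $\omega$, with cyclic vector $\xi=1\in E_{0,0}$. By Theorem \ref{thm:corner}, $E_{1,1}$ is the closure of $\C_{1,1}\xi$. By \eqref{eq:law} and \eqref{eq:XY}, this is the closure of $\{\varphi(X_1)\xi\}$, which is $L^2(\Omega,\nu)$. An element of the commutant maps $\xi$ into $E_{1,1}$. So it equals its conditional expectation onto the algebra generated by $X_1$.
\end{proof}

\end{document}
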